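\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Pw}{\mathcal P}

\begin{document}

\title{Dilaton assisted inflation beyond gradient flow\\ and its exact no-scale supergravity embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-field model in which a dilaton $\sigma$ multiplies the inflaton kinetic term by $e^{-\gamma\sigma}$ and its potential by $e^{-\beta\sigma}$. For $\gamma$ of order one, the centrifugal force omitted from the usual slow-roll equations acts at leading order in the inverse number of e-folds $1/N$. We include it and obtain the final spectra in closed form for a broad class of potentials. At leading order the tensor-to-scalar ratio is $r=8\beta^2/(1-e^{-\beta\gamma N})^2$ for all of them, and the tilt depends on the potential through a single integral. For monomials we also compute the next order. The quadratic and quartic potentials give $n_s=0.973$ with $r=0.013$ and $0.021$, in agreement with Planck, ACT, SPT, BICEP/Keck and DESI data, and even the sextic potential is allowed. Non-Gaussianity and residual isocurvature are small. Finally, we show that the supergravity model previously proposed for this action has no exit from inflation, and we give a no-scale model which yields the action exactly and does have one.
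\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{infl} accounts for the nearly scale invariant, Gaussian and adiabatic fluctuations seen in the CMB. A joint analysis of Planck, SPT, ACT and BICEP/Keck data gives \cite{Balkenhol}
\begin{equation}
n_s=0.9682\pm0.0032,\qquad r<0.034\ \ (95\%\ {\rm CL}).
\label{data}
\end{equation}
Adding DESI data changes this to $n_s=0.9728\pm0.0029$ and $r<0.035$. There is no evidence for running, $\alpha_s=0.0062\pm0.0052$ \cite{ACT}, or for local non-Gaussianity, $f_{\rm NL}=-0.9\pm5.1$ \cite{Planck}.

These data exclude single-field inflation with quadratic and quartic potentials. A common remedy is to flatten the potential through a non-minimal coupling or a pole in the kinetic term \cite{Higgs,KLR}. Chakravarty, Das, Lambiase and Mohanty (CDLM) \cite{CDLM} proposed instead to keep the monomial and couple it to a light dilaton,
\begin{align}
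S=\frac12\int d^4x\sqrt{-g}\,\big[&R-(\partial\sigma)^2-e^{-\gamma\sigma}(\partial\phi)^2\nonumber\\
&-2e^{-\beta\sigma}V(\phi)\big],
\label{action}
\end{align}
with $M_{\rm Pl}=1$ and independent $\beta,\gamma>0$. They evaluated the scalar spectrum at horizon exit on the gradient flow of the potential. Their benchmark values, $r\simeq0.05$--$0.06$, are now excluded.

Several related results are known. The superhorizon growth of the curvature perturbation in such models was computed in Refs.~\cite{SY,GBW,CHB}, again on the gradient flow. It was found numerically in a related no-scale model in Ref.~\cite{EGNO}. Ach\'ucarro et al.~\cite{AAGP,orbital} showed that a massless entropy field can dominate the spectrum while leaving it Gaussian. Their exact models \cite{orbital} have $\beta=0$ and an extra potential term that cancels the centrifugal force. When the entropy field dominates they give $n_s=1-(2+n/2)/N$ for $\phi^n$, which is at most $0.95$ for $n\ge2$ and $N\le60$. The late-time backgrounds of axion-dilaton systems with an axion potential were studied in Refs.~\cite{LRZ,GHR}.

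In this work we compute the final spectra of (\ref{action}) without assuming gradient flow and without adding to the potential. We find that gradient flow gives the wrong tilt already at leading order when $\gamma=O(1)$, as it is in supergravity. The correct flow can be integrated for general $V(\phi)$. The result brings $\phi^2$, $\phi^4$ and $\phi^6$ within the present bounds and gives a relation among $n_s$, $r$ and $\alpha_s$ which measures $\gamma$.

CDLM derived (\ref{action}) from no-scale supergravity by dropping a small term in the potential. We show that this term prevents inflation from ending, and we give an embedding in which nothing is dropped.

\section{Description of the model}

We begin with the background. Let $\tau=\ln a$, let a prime denote $d/d\tau$, and define $U=e^{-\beta\sigma}V$ and
\begin{gather}
p=\sigma',\qquad q=-e^{-\gamma\sigma/2}\phi',\qquad z=e^{\gamma\sigma/2}\frac{V_\phi}{V},\nonumber\\
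w=z^2,\qquad g=\frac{d}{d\phi}\Big(\frac{V}{V_\phi}\Big).
\end{gather}
Then $\epsilon\equiv-H'/H=(p^2+q^2)/2$ and $(3-\epsilon)H^2=U$. The exact equations of motion are
\begin{align}
p'&=-(3-\epsilon)(p-\beta)-\tfrac12\gamma q^2,\label{peq}\\
q'&=-(3-\epsilon)(q-z)+\tfrac12\gamma pq,\label{qeq}\\
z'&=\tfrac12\gamma pz+gqz^2.\label{zeq}
\end{align}

We expand in $1/N$, where $N$ is the number of e-folds left, at fixed $\gamma$ and $\beta N$. Both $\beta$ and $w$ are then $O(1/N)$. We make two assumptions.

(i) $V$ rises monotonically from $V(0)=0$, the quantity $2g-\gamma^2/6$ lies between two positive constants, and $g$ has bounded derivatives with respect to $\ln V$. A monomial $\phi^n$ has $g=1/n$ and qualifies if $n\gamma^2<12$. Every positive combination of $\phi^2$ and $\phi^4$ has $7/32\le g\le1/2$.

(ii) Inflation ends, and the later expansion depends on the final value of the dilaton with derivatives of order one. For monomials we establish the exit in Sec.~III and give a reheating history with this property.

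The velocities $p$ and $q$ relax as $e^{-3\tau}$ to functions of the fields. Solving (\ref{peq}) and (\ref{qeq}) iteratively with the help of (\ref{zeq}) gives
\begin{equation}
p=\beta-\frac{\gamma w}{6}+O(N^{-2}),\quad
\frac qz=1-\frac{gw}{3}+O(N^{-2}).
\label{slow}
\end{equation}
Gradient flow sets $p=\beta$, but the centrifugal term $-\gamma w/6$ is of the same order. Since $(\ln V)'=-zq\simeq-w$, the quantity conserved at leading order is
\begin{equation}
\bar\sigma=\sigma-\frac\gamma6\ln V+\beta N .
\label{label}
\end{equation}
The kinetic factor $e^{\gamma\sigma}$ therefore differs from its gradient-flow value by a power of $V$.

To integrate the flow we introduce
\begin{equation}
M=e^{-\gamma\sigma}V^{\gamma^2/6}\int_0^\phi\frac{V^{1-\gamma^2/6}}{V_\phi}\,d\phi,\qquad B=wM .
\label{MB}
\end{equation}
The function $B$ depends only on $\phi$ and obeys
\begin{equation}
\frac{dB}{d\ln V}=1-\Big(2g-\frac{\gamma^2}{6}\Big)B .
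\end{equation}
By (i), the integral converges and $B$ lies between the extreme values of $(2g-\gamma^2/6)^{-1}$. For $V\propto\phi^n$,
\begin{equation}
B=\frac{n/2}{1-n\gamma^2/12},
\label{Bn}
\end{equation}
whereas gradient flow would give $n/2$.

Differentiating (\ref{MB}) and using (\ref{slow}), we find
\begin{align}
M'&=-\gamma pM-\frac qz\Big(1+\frac{\gamma^2B}{6}\Big)\nonumber\\
&=-\beta\gamma M-1+O(\beta+w),
\end{align}
from which the potential has cancelled. Inflation ends at $M=O(1)$, so
\begin{equation}
M=\frac{e^{\beta\gamma N}-1}{\beta\gamma},\qquad
\Lambda\equiv\beta\gamma+\frac1M=\frac{\beta\gamma}{1-e^{-\beta\gamma N}} .
\label{MN}
\end{equation}
The remainder is a smooth function of $\ln w$ and $\ln V$. Integrated along the flow, it changes $N$ and its $\sigma$-derivatives by $O(\ln N)$.

We now turn to the perturbations. In the $\delta N$ formalism \cite{deltaN} the final curvature perturbation is $\R=\delta N+\delta G$, where $G$ counts the e-folds from the end of inflation to a late slice of uniform density. At horizon exit, $\delta\sigma$ and $\delta\hat\phi=e^{-\gamma\sigma/2}\delta\phi$ are independent at leading order and each has power $(H/2\pi)^2$. From $dN=d\ln M/\Lambda$ we get
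\begin{equation}
\delta N=\frac1\Lambda\Big[-\gamma\,\delta\sigma+\Big(\frac1B+\frac{\gamma^2}{6}\Big)z\,\delta\hat\phi\Big].
\label{dN}
\end{equation}
The first coefficient is $O(N)$ and the second is $O(\sqrt N)$. The function $G$ depends only on the trajectory label (\ref{label}), whose fluctuation has coefficients of order one. By (ii), $\delta G$ is subleading too.

The dilaton thus dominates, and $\Pw_\R=\gamma^2H^2/4\pi^2\Lambda^2$. Using $\Pw_T=2H^2/\pi^2$, $2\epsilon\simeq B/M$ and $\Lambda'/\Lambda=1/M$, we obtain
\begin{align}
r&=\frac{8\Lambda^2}{\gamma^2}=\frac{8\beta^2}{(1-e^{-\beta\gamma N})^2},\label{r}\\
n_s&=1-\frac{2+B}{M}=1-\frac{(2+B)\beta\gamma}{e^{\beta\gamma N}-1},\label{ns}
\end{align}
where $B$ is evaluated at horizon exit. The relative corrections to $r$ and $1-n_s$ are $O(\ln N/N)$. The coefficient of $\delta\sigma$ in (\ref{dN}) has the same form as on the gradient flow \cite{SY,GBW,CHB}. It survives the change of trajectory, but the tilt does not.

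The linear equations provide an independent check. The entropy perturbation $s$ and $\R$ have the action \cite{AAGP,orbital}
\begin{align}
S_2=\frac12\int d^4x\,a^3\Big[&2\epsilon\Big(\dot\R-\frac{\theta Hs}{\sqrt{2\epsilon}}\Big)^2-2\epsilon\frac{(\nabla\R)^2}{a^2}\nonumber\\
&+\dot s^2-\frac{(\nabla s)^2}{a^2}-\mu^2s^2\Big].
\label{S2}
\end{align}
Here $\theta H/2$ is the turning rate, and $\mu^2=U_{;ss}+(\epsilon R_{\rm fs}+3\theta^2/4)H^2$ with field-space curvature $R_{\rm fs}=-\gamma^2/2$. The unit normal in the $(\sigma,\hat\phi)$ frame is $(q,p)/\sqrt{2\epsilon}$. Hence
\begin{equation}
\theta=\frac{3-\epsilon}{\epsilon}(\beta q-zp)\simeq\gamma z .
\label{theta}
\end{equation}
The combination $\beta q-zp$ vanishes on the gradient flow, which is why no entropic source appeared in Ref.~\cite{CDLM}.

At leading order only $U_{;\sigma\hat\phi}\simeq\gamma zU/2$ contributes to $U_{;ss}$, giving $U_{;ss}\simeq3\gamma pH^2$. Therefore
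\begin{equation}
\frac{\mu^2}{H^2}\simeq3\beta\gamma-\frac{\gamma^2w}{2}-\frac{\gamma^2w}{4}+\frac{3\gamma^2w}{4}=3\beta\gamma .
\label{mu}
\end{equation}
Outside the horizon $s\propto e^{-\beta\gamma\tau}$ and $\R'=\gamma s$, whatever the potential. Integration gives $\R=\gamma s_*/\Lambda$, where $s_*$ is the value at horizon exit. This reproduces (\ref{r}).

Non-Gaussianity is also dominated by $\delta\sigma$. Since $\partial_\sigma\Lambda=\gamma/M$,
\begin{equation}
f_{\rm NL}\simeq\frac56\frac{N_{\sigma\sigma}}{N_\sigma^2}=\frac{5}{6M}=\frac56\,\frac{1-n_s}{2+B}.
\label{fnl}
\end{equation}
The other second derivatives of $N+G$ contribute $O(N^{-2})$. The cubic couplings at horizon exit \cite{EST} are at most $O(z)$, so they contribute at most $O(N^{-3/2})$.

\section{Analysis of the model}

We now take $V\propto\phi^n$ with even $n\ge2$, and first ask whether the inflaton reaches its minimum. This can be decided without a slow-roll expansion. In the coordinates
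\begin{equation}
e^{\gamma\sigma/2}=\frac{e^{\gamma\psi/2}}{\cosh(\gamma\chi/2)},\qquad
\phi=\frac2\gamma e^{\gamma\psi/2}\tanh\frac{\gamma\chi}{2},
\label{coords}
\end{equation}
the field metric is $d\chi^2+y\,d\psi^2$ with $y=\cosh^2(\gamma\chi/2)$. The potential is $U=e^{\lambda\psi}F(\chi)$, where
\begin{equation}
\lambda=\frac{n\gamma}{2}-\beta,\qquad F\propto y^{\beta/\gamma}\tanh^n\frac{\gamma\chi}{2}.
\end{equation}
The factor $\tanh^n$ is the plateau of an $\alpha$-attractor \cite{KLR} with $\alpha=2/3\gamma^2$. This explains why (\ref{r}) tends to $12\alpha/N^2$ as $\beta\to0$.

The $\psi$ equation reads
\begin{equation}
(y\psi'+\lambda)'=-(3-\epsilon)(y\psi'+\lambda).
\end{equation}
The surface $y\psi'=-\lambda$ is invariant, and during inflation it is approached faster than $e^{-2\tau}$. Grimm, van de Heisteeg and Revello \cite{GHR} found this surface, an associated monotone quantity, and a threshold for late-time oscillations. We use it to reduce the model to a single field.

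On the surface, $3-\epsilon=3Z-\chi'^2/2$ with $Z=1-\ell/y$ and $\ell=\lambda^2/6$. The $\chi$ equation becomes
\begin{equation}
\chi''=-(3-\epsilon)\big(\chi'+F_\chi/F\big)+3Z_\chi .
\end{equation}
Set $d\tilde\tau=Z\,d\tau$, $d\tilde\chi=\sqrt Z\,d\chi$ and $\tilde p=d\tilde\chi/d\tilde\tau$. Substitution gives
\begin{equation}
\frac{d\tilde p}{d\tilde\tau}=-\Big(3-\frac{\tilde p^2}{2}\Big)\Big(\tilde p+\frac{d\ln\tilde V}{d\tilde\chi}\Big),\qquad
\tilde V=\frac FZ .
\label{single}
\end{equation}
This is exactly the equation of a canonical field with potential $\tilde V$ in a flat universe, and it holds for any $F$. For the monomial,
\begin{equation}
\frac{d\ln\tilde V}{d\ln y}=\frac\beta\gamma+\frac{n}{2(y-1)}-\frac{\ell}{y-\ell}.
\end{equation}

If $\ell<1$, the right side is at least $\beta/\gamma+(1-\ell)/(y-1)$. The slope $d\ln\tilde V/d\tilde\chi$ then has a positive lower bound on $\chi>0$. By (\ref{single}), $\tilde p$ falls below a negative constant and stays below it. The field reaches $\phi=0$ in finite time, and there $\epsilon=3$. If $\ell>1$, the constraint $Z\ge0$ keeps the field a finite distance from $\phi=0$. We therefore require
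\begin{equation}
\big|\,n\gamma/2-\beta\,\big|<\sqrt6 .
\label{exit}
\end{equation}
For $\gamma=\sqrt{2/3}$ and small $\beta>0$ this admits precisely $n=2,4,6$. For the value $\gamma=2\sqrt{2/3}$ of Ref.~\cite{CDLM} it fails already for $n=4$.

The error in (\ref{data}) is a tenth of $1-n_s$, so we next carry the monomial spectra to next-to-leading order (NLO). Here $g=1/n$, $\Lambda=\beta\gamma+w/B$, and the slow solution for $p$ and $q$ depends only on $w$. Inserting (\ref{slow}) and $p'\simeq-\gamma w\Lambda/6$ in (\ref{peq}) gives
\begin{equation}
p=\beta-\frac{\gamma w}{6}\Big[1+\frac w6-\frac{2gw}{3}-\frac\Lambda3\Big].
\end{equation}
The rate $\eta\equiv w'/w=\gamma p+2gzq$ is then
\begin{gather}
\eta=\beta\gamma+bw+cw^2,\nonumber\\
b=\frac1B+\frac{\beta\gamma^3}{18},\qquad c=\frac{2g^2}{3}-\frac{\gamma^2}{36}-\frac{1}{3B^2}.
\label{eta}
\end{gather}

Inflation ends at a fixed value of $w$. Hence $\delta N=-\delta\ln w/\eta$, with $\delta\ln w=\gamma\delta\sigma-2gz\,\delta\hat\phi$. The final dilaton value changes by $\delta\sigma_e=\delta\sigma+p\,\delta N$. With $\kappa=dG/d\sigma_e$,
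\begin{equation}
\R=-\frac{\gamma-2g\kappa zq}{\eta}\,\delta\sigma+\frac{2gz(1+\kappa p)}{\eta}\,\delta\hat\phi .
\label{Rfull}
\end{equation}
The squared norm of these coefficients is
\begin{equation}
D^2=\frac{\gamma^2}{\eta^2}\Big[1+\Big(\frac{4g^2}{\gamma^2}-\frac{4g\kappa}{\gamma}\Big)w+O(N^{-2})\Big].
\label{D}
\end{equation}

The value of $\kappa$ can be fixed in a simple case. The shift $\psi\to\psi+\Delta$, together with $t\to e^{-\lambda\Delta/2}t$, maps solutions to solutions. It raises $\sigma_e$ by $\Delta$ and multiplies all densities by $e^{\lambda\Delta}$. Suppose that reheating respects this symmetry, as does a decay rate proportional to the physical inflaton mass. The radiation density at a given $a/a_e$ is then proportional to $e^{\lambda\sigma_e}$, so $\kappa=\lambda/4$ exactly.

It remains to correct the fluctuations at horizon exit. Because $\theta=O(N^{-1/2})$, the mixing is needed to second order. The constant-mixing system has been solved exactly in Ref.~\cite{HMPS}. We derive the two terms we need directly.

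For this purpose take $\epsilon$ and $\theta$ constant, $\mu=0$, $H=k=1$ and $x=1/a$. Define $Q=\sqrt{2\epsilon}\,\R$, $u=a^2(\dot Q-\theta s)$ and $v=as$. Equation (\ref{S2}) gives $Q=xu_x-u$ and
\begin{equation}
u_{xx}+u=-\frac{\theta v}{x},\qquad
v_{xx}+\Big(1-\frac{2}{x^2}\Big)v=-\frac{\theta u}{x}.
\end{equation}
The free fields $u_0$ and $v_0$ are independent, with vacuum modes $e^{ix}/\sqrt2$ and $e^{ix}(1+i/x)/\sqrt2$. Write $j=\sin x/x$. The retarded solutions are
\begin{align}
u(x)&=u_0(x)-\theta\int_x^\infty\frac{dt}{t}\,\sin(t-x)\,v(t),\nonumber\\
s(0)&=s_0(0)+\theta\int_0^\infty dx\,j_x\,u(x).
\end{align}
At first order and $x\ll1$, the symmetrised cross-correlation is
\begin{align}
\frac{\langle Qs\rangle}{\langle s_0^2\rangle}
&=\theta\int_x^\infty dt\Big[\frac{\sin t}{t}\Big(\sin t+\frac{\cos t}{t}\Big)-j_t\cos t\Big]\nonumber\\
&=\theta\Big[1+\int_x^\infty\frac{\sin2t}{2t^2}dt\Big]=\theta\,(c_0+L).
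\label{cross}
\end{align}
Here $L=-\ln x$ and $c_0=2-\ln2-\gamma_E\simeq0.7296$, with $\gamma_E$ Euler's constant.

At second order, the square of the first iterate combines with the cross term of the second iterate to give
\begin{align}
\delta\langle s^2\rangle
&=\theta^2\!\int_0^\infty\! dx\,j_x\,{\rm Re}\!\int_x^\infty\!\frac{dt}{t}\Big(1+\frac it\Big)e^{i(2t-x)}\nonumber\\
&=-\theta^2\!\int_0^\infty\! dx\,j_x\Big[j+\int_1^\infty\frac{\cos\nu x}{1+\nu}d\nu\Big]\nonumber\\
&=\theta^2\Big\{\frac12-\int_1^\infty\!\frac{d\nu}{1+\nu}\Big[\frac\nu2\ln\frac{\nu+1}{\nu-1}-1\Big]\Big\}.
\end{align}
The substitution $t=(\nu-1)/(\nu+1)$ turns the last integral into
\begin{equation}
\int_0^1dt\Big[\frac{t-1-\ln t}{(1-t)^2}+\frac{\ln t}{2(1-t)}\Big]=1-\frac{\pi^2}{12}.
\end{equation}
We divide by $\langle s_0^2\rangle=1/2$ and add the standard first-order terms for a light field \cite{SL} with the mass (\ref{mu}). With $H$ evaluated at $k=aH$, this gives
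\begin{align}
\Pw_s=\frac{H^2}{4\pi^2}\Big[1&+(c_0-1)w-2\beta\gamma(c_0+L)\nonumber\\
&+\Big(\frac{\pi^2}{6}-1\Big)\gamma^2w\Big].
\label{Ps}
\end{align}

We match to (\ref{Rfull}) at $1\ll L\ll N$. There the final perturbation is $\R+\T s$, with $\T^2+1/2\epsilon=D^2$ and $\T'\simeq-\gamma+\beta\gamma\T\simeq-\T/M$. The terms proportional to $c_0+L$ in (\ref{cross}) and (\ref{Ps}) add up to $-2\T\T'(c_0+L)$. Their $L$-dependence cancels that of $\T^2$, as it must. We are left with
\begin{gather}
\Pw_\R=\frac{\gamma^2H^2}{4\pi^2\eta^2}\,(1+Cw),\\
C=\frac{4g^2}{\gamma^2}-\frac{4g\kappa}{\gamma}+c_0\Big(1+\frac2B\Big)-1+\Big(\frac{\pi^2}{6}-1\Big)\gamma^2.\nonumber
\end{gather}
The tensor spectrum acquires the factor $1+(c_0-1)w$ \cite{SL}. Using $d\ln k=(1-\epsilon)d\tau$ and $2\epsilon=w-2gw^2/3+p^2$, we arrive at
\begin{align}
r&=\frac{8\eta^2}{\gamma^2}\big[1+(c_0-1-C)w\big],\label{rNLO}\\
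1-n_s&=(1+2b)w+\Big(\beta-\frac{\gamma w}{6}\Big)^2-Cw\Lambda\nonumber\\
&\quad+\Big(4c-\frac{2g}{3}+\frac12+\frac1B\Big)w^2.\label{nsNLO}
\end{align}
Both have relative errors $O(N^{-2})$ at fixed $w$. The initial value of $\sigma$ does not appear in either.

\begin{table*}[t]
\caption{Predictions for $V\propto\phi^n$ with $\gamma=\sqrt{2/3}$, $N=55$ and $\kappa=\lambda/4\simeq n\gamma/8$. The leading-order (LO) entries follow from Eqs.~(\ref{r}), (\ref{ns}), (\ref{fnl}) and (\ref{consistency}). The NLO entries follow from Eqs.~(\ref{rNLO}) and (\ref{nsNLO}). For $n=2,4,6$ one has $B=9/8,\,18/7,\,9/2$ and $C=2.457,\,0.602,\,0.151$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$n$&$\beta/\gamma$&$w$&$n_s$ (LO)&$n_s$ (NLO)&$r$ (LO)&$r$ (NLO)&$10^3\alpha_s$ (LO)&$f_{\rm NL}$ (LO)\\ \hline
2&0.030&0.01123&0.9688&0.9690&0.0108&0.0105&$-0.9$&0.008\\
2&0.036&0.00984&0.9727&0.9726&0.0129&0.0125&$-0.9$&0.007\\
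4&0.048&0.01710&0.9696&0.9684&0.0179&0.0177&$-1.2$&0.006\\
4&0.055&0.01448&0.9743&0.9726&0.0215&0.0212&$-1.1$&0.005\\
6&0.065&0.01982&0.9714&0.9687&0.0273&0.0271&$-1.4$&0.004\\
6&0.070&0.01747&0.9748&0.9717&0.0307&0.0305&$-1.3$&0.003
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} evaluates these formulas at $\gamma=\sqrt{2/3}$, the value derived in Sec.~IV. There $N$ is defined by (\ref{MN}) with $M=B/w$. Integrating $dw/(w\eta)$ shows that the true number of e-folds differs from it by $cB^2\ln\Lambda+O(1)$. The logarithmic term is about one e-fold or less, well within the usual reheating uncertainty.

For each $n$, the first row lies within $1\sigma$ of the CMB value of $n_s$ and the second within $1\sigma$ of the CMB+DESI value. All rows satisfy the bound on $r$, although the sextic is close to it. The normalisation of $V$ is fixed by $\Pw_\R=2.1\times10^{-9}$, which gives $H\simeq(1$--$2)\times10^{-5}$.

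Both corrections to the earlier treatments matter at present precision. The horizon-exit estimate $r=16\epsilon$ is five to nine times too large for these rows and would exclude all of them. Keeping the superhorizon growth but using $B=n/2$ would raise the quartic $n_s$ by $0.003$--$0.004$, a full standard deviation. For the quadratic benchmark of Ref.~\cite{CDLM} ($\beta=0.05$, $\gamma=0.7$, $N=60$) we find $r\simeq0.026$ and $n_s\simeq0.98$, in place of $0.06$ and $0.967$.

The model can be tested in several ways. Differentiating (\ref{ns}) with $M'=-\Lambda M$ gives
\begin{equation}
\alpha_s=-\gamma\,(1-n_s)\sqrt{r/8}
\label{consistency}
\end{equation}
at leading order, independently of $n$, $\beta$ and $N$. For $\gamma=\sqrt{2/3}$, the conditions $n_s>0.962$ and $N\le60$ imply $r\gtrsim0.005$ for $n=2$ and $r\gtrsim0.01$ for $n=4$. Both are well above the planned sensitivity $\sigma(r)\simeq10^{-3}$ \cite{Balkenhol}. For the same $\gamma$ and $N=50$--$60$, Eq.~(\ref{r}) meets the present bound on $r$ for every potential in our class when $\beta\lesssim0.06$.

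The entropy mode that survives inflation is $\delta\sigma_e\simeq2gw\,\delta\sigma/\Lambda$. Its relative power is
\begin{equation}
\frac{\Pw_{\sigma_e}}{\Pw_\R}\simeq\Big(\frac{2w}{n\gamma}\Big)^2,
\end{equation}
which is below $2\times10^{-4}$ throughout Table~\ref{tab}. It leaves no isocurvature if the relic abundances are independent of $\sigma_e$. Even a dark matter abundance proportional to $e^{\pm\sigma_e}$ would respect the Planck limit on fully correlated isocurvature, which is about $10^{-3}$ \cite{Planck}.

\section{No-scale SUGRA realisation of the model}

We first examine the construction of Ref.~\cite{CDLM}. It has
\begin{equation}
K=-3\ln(T+\bar T)+\frac{|\rho|^2}{(T+\bar T)^\omega},\qquad W\propto\rho\,T^m .
\end{equation}
The kinetic terms of (\ref{action}) follow from $T=e^{\gamma\sigma/2}+i\gamma\phi/2$ with $\gamma=2\sqrt{2/3}$. At $\rho=0$, with $\delta=3-\omega$ and $\beta=\gamma\delta/2$,
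\begin{equation}
U\propto\frac{|T|^{2m}}{(T+\bar T)^\delta}\propto e^{-\beta\sigma}\Big(e^{\gamma\sigma}+\frac23\phi^2\Big)^m .
\label{old}
\end{equation}
The term $e^{\gamma\sigma}$ was neglected there. It changes $U$ only by a fraction $O(w)$, but the force it exerts on $\sigma$ is as large as those kept in (\ref{slow}).

Its effect can be found exactly. In the coordinates (\ref{coords}), Eq.~(\ref{old}) is $U\propto e^{\lambda\psi}y^{\delta/2}$ with $\lambda=m\gamma-\beta$, so the factor $\tanh^n$ is absent. Equation (\ref{single}) applies with
\begin{equation}
\tilde V\propto\frac{y^{1+\delta/2}}{y-\ell}.
\end{equation}
For small $\delta>0$ this grows without bound at large $y$ and has a single, positive minimum at $y=\ell(2+\delta)/\delta$. The damped motion (\ref{single}) settles there. The only exceptions are solutions that come to rest on the maximum at $\chi=0$, which exists for $\ell<1$. At the minimum,
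\begin{equation}
\epsilon=\frac{3\ell}{y}=\frac{3\delta}{2+\delta}.
\end{equation}
This is a scaling solution of the type studied in Refs.~\cite{ST,GHR}. For $\delta\simeq0.04$ it has $\epsilon\simeq0.06$, so inflation does not end.

The unwanted term arises because $W$ is holomorphic in a field that contains both the inflaton and the dilaton. We therefore place the inflaton in a matter field $\Phi$ of the no-scale sector:
\begin{gather}
K=-3\ln X+\frac{|\rho|^2}{X^\omega}-\xi\frac{|\rho|^4}{X^{2\omega}},\qquad X=T+\bar T-|\Phi|^2,\nonumber\\
W=\rho f(\Phi),
\label{new}
\end{gather}
where $f$ has real Taylor coefficients. The ingredients are known. The dependence on $X$ expresses the Heisenberg symmetry of Refs.~\cite{GMO,Antusch}, and the stabiliser $\rho$ with its quartic term follows Ref.~\cite{KLRube}. In Ref.~\cite{Antusch} the modulus is made heavy, which returns the predictions of ordinary chaotic inflation. Here it stays light and plays the role of the dilaton.

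The scalar action is even in $\rho$, so $\rho=0$ is a consistent truncation. There
\begin{align}
-\mathcal L=\frac{3|\partial T-\bar\Phi\,\partial\Phi|^2}{X^2}+\frac{3|\partial\Phi|^2}{X}+\frac{|f(\Phi)|^2}{X^{3-\omega}},
\label{Lnew}
\end{align}
and ${\rm Re}(\partial T-\bar\Phi\partial\Phi)=\partial X/2$. Complex conjugation is a symmetry, so $T$ and $\Phi$ may also be taken real. Setting $X=e^{\gamma\sigma}$ and $\Phi=\phi/\sqrt6$ gives exactly the action (\ref{action}), with
\begin{equation}
\gamma=\sqrt{\tfrac23},\qquad \frac\beta\gamma=3-\omega,\qquad V=f^2\big(\phi/\sqrt6\big).
\end{equation}

It remains to check the directions that were set to zero. Let $\hat\rho=\rho X^{-\omega/2}$ and expand $e^K(K^{I\bar J}D_IW\,\overline{D_JW}-3|W|^2)$ to order $|\hat\rho|^2$. In units of $U|\hat\rho|^2$, the factor $e^K$ contributes $1$, $|D_\rho W|^2$ contributes $2$, the quartic term contributes $4\xi$, and $-3|W|^2$ contributes $-3$. The remaining terms form the squared norm of
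\begin{equation}
D_iW+\omega\rho\,(\partial_i\ln X)D_\rho W\simeq\rho f\,\partial_i\ln U,
\end{equation}
with $i=T,\Phi$. The full potential is therefore
\begin{equation}
U\Big[1+\Big(4\xi+\frac{\beta^2+w}{2}\Big)|\hat\rho|^2+\dots\Big].
\end{equation}
During inflation $m_\rho^2=[12\xi+O(1/N)]H^2$, so $\rho$ is heavy for $\xi$ of order one.

Next write $\Phi=(\phi+i\phi_2)/\sqrt6$, with $X$ as an independent variable. The momentum conjugate to ${\rm Im}\,T$ is conserved, so $X^{-2}\,{\rm Im}(\dot T-\bar\Phi\dot\Phi)$ decays as $a^{-3}$. Holomorphy gives $|f|^2=V[1-\frac12(\ln V)_{\phi\phi}\,\phi_2^2+\dots]$. Long-wavelength modes of $\phi_2$ then obey
\begin{equation}
\ddot\phi_2+(3H-\gamma\dot\sigma)\dot\phi_2+gwU\phi_2=0 ,
\end{equation}
whose mass term is positive by (i). The fields $\phi_2$ and ${\rm Im}\,T$ are light, but they are odd under conjugation. They do not enter the spectrum or bispectrum of $\R$ at tree level.

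The results of Secs.~II and III thus apply to (\ref{new}) as they stand. The superpotentials $W\propto\rho\Phi$, $\rho\Phi^2$ and $\rho\Phi^3$ satisfy (\ref{exit}) and give the rows of Table~\ref{tab}, whose second column is $3-\omega$.

\section{Conclusion}

We have solved dilaton assisted inflation for a broad class of potentials, including the centrifugal force on the dilaton and the superhorizon growth of the curvature perturbation. At leading order $r$ and $f_{\rm NL}$ are independent of the potential, and $n_s$ depends on it only through $B$. The quadratic and quartic potentials fit the current central values of $n_s$ with $r\simeq0.010$--$0.013$ and $0.018$--$0.021$ respectively. The sextic is allowed with $r\simeq0.03$. All three follow exactly from no-scale supergravity, with a heavy stabiliser and an exit from inflation, and the next $B$-mode surveys can test them.

Two limitations of Ref.~\cite{CDLM} remain. The modular weight must differ from $3$ by a few hundredths, and we have not derived this shift from a compactification. The dilaton is also a flat direction of the vacuum and must eventually acquire a mass. As long as assumption (ii) holds, the way this happens affects the spectra only through $N$ and the subleading coefficient $\kappa$.

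\end{document}
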